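\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\partial}

\begin{document}

\title{Confinement and global classical solutions\\ for axisymmetric Euler flows in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For axisymmetric Euler flows without swirl in $\R^d$, global regularity is open when $d\ge7$ and the vorticity changes sign. For one-signed vorticity, and for mirror-image rings moving apart, we show in every dimension that the support radius is $O(t^{1/(d+1)})$, with no logarithmic loss. For colliding mirror-image rings with smooth data supported away from the axis, we construct a global classical solution of finite energy in every dimension. We also prove that colliding rings expand at least linearly, and that the a priori estimate behind the known results for $d\le6$ is false for $d\ge7$.
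\end{abstract}

\section{Introduction}

\subsection{Axisymmetric Euler equations without swirl}

Let $d\ge3$ and $k=d-2$. Write $z=x_d$, and let $r$ be the distance to the $z$-axis. We study solutions of
\begin{equation}\label{euler}
\rd_tu+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\R^d
\end{equation}
of the form $u=u^r(t,r,z)e^r+u^z(t,r,z)e^z$. With $\omega=\rd_zu^r-\rd_ru^z$ and $\xi=r^{-k}\omega$, the equations become
\[
\rd_t\xi+u\cdot\nabla\xi=0,\qquad u^r=-r^{-k}\rd_z\psi,\qquad u^z=r^{-k}\rd_r\psi,
\]
where $\psi$ is the stream function. The flow preserves $r^k\,dr\,dz$. Hence it carries along the measure $\omega\,dr\,dz$ on the half-plane $\Pi=\{(r,z):r\ge0\}$.

Throughout, $u_0\in H^s(\R^d)$ with $s>1+d/2$, and $\omega_0\not\equiv0$ has compact support. Let $T^*$ be the lifespan of the $H^s$ solution, and put
\[
S(t)=\max\{r:(r,z)\in\operatorname{supp}\omega(t)\},\qquad
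\Gamma=\int_\Pi|\omega_0|\,dr\,dz,\qquad P=\int_\Pi r^{d-1}|\omega_0|\,dr\,dz .
\]
If $\xi_0$ is bounded, then $\|\omega(t)\|_{L^\infty}\le\|\xi_0\|_{L^\infty}S(t)^k$. By the Beale--Kato--Majda criterion \cite{BKM,KP}, $T^*$ can then be finite only if $S$ is unbounded on $[0,T^*)$.

\subsection{Main results}

A vorticity which is odd in $z$ will be called \emph{receding} if $\omega\ge0$ for $z>0$, and \emph{colliding} if $\omega\le0$ for $z>0$. Both properties persist in time, and the reversal $u(t)\mapsto-u(-t)$ exchanges them.

\begin{thm}\label{thm1}
Let $d\ge3$, and let $\omega_0$ be one-signed or receding. There is $C=C(d)$ such that
\begin{equation}\label{conf}
S(t)\le 2S(0)+C\min\bigl\{(Pt)^{\frac1{d+1}},\,(\Gamma t)^{\frac12}\bigr\},\qquad 0\le t<T^*.
\end{equation}
If also $\xi_0\in L^\infty$, then $T^*=\infty$ and
\[
\|\omega(t)\|_{L^\infty}\le\|\xi_0\|_{L^\infty}\bigl(2S(0)+C(Pt)^{\frac1{d+1}}\bigr)^{d-2}.
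\]
\end{thm}

\begin{thm}\label{thm2}
Let $d\ge3$, and let $\omega_0\in C_c^\infty(\{r>0\})$ be colliding. Then \eqref{euler} has a solution $(u,p)$ on $[0,\infty)\times\R^d$, axisymmetric without swirl, such that $u$, $\rd_tu$, $p$ and all their spatial derivatives are continuous, and
\[
\|u(t)\|_{L^2}\le\|u_0\|_{L^2}\qquad\text{for all }t\ge0 .
\]
It agrees with the $H^s$ solution on $[0,T^*)$.
\end{thm}

\begin{thm}\label{thm3}
\begin{enumerate}
\item[(i)] Let $d\ge3$, and let $\omega_0$ be colliding with $\xi_0\in L^\infty$. If $T^*=\infty$, then $\liminf_{t\to\infty}S(t)/t>0$.
\item[(ii)] Let $d\ge7$. There is a sequence of colliding data in $C^\infty_c(\{r>0\})$, with $\|u_0\|_{L^2}+\|\xi_0\|_{L^1\cap L^\infty}$ bounded and $S_n(0)\to\infty$, and there are times $t_n<T_n^*$, such that
\[
t_n\le C\,S_n(0)^{-\frac{d-6}8},\qquad S_n(t_n)\ge S_n(0)^{\frac{d+2}8}.
\]
In particular $t_n\to0$ and $S_n(t_n)/S_n(0)\to\infty$.
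\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk}
The proofs of \eqref{conf} and of Theorem \ref{thm3}(i) use no derivative of $\omega$. They apply unchanged to the global solutions in $\R^3$ with bounded, compactly supported $\xi_0$ \cite{Dan}. For colliding patches, where $|\xi_0|$ is an indicator function, they give $\|\omega(t)\|_{L^\infty}\ge ct$ for all large $t$.
\end{rmk}

\subsection{Discussion}

\textbf{Global regularity and the threshold $d=6$.} For bounded $\xi_0$, Choi, Jeong and Lim \cite{CJL} proved global regularity when $d=4$, and for one-signed vorticity when $d\le7$. Lim and Jeong \cite{LJ} removed the sign condition for $d\le6$. Shao, Wei and Zhang \cite{SWZ}, and Miller \cite{Mil} for $d=4$, relaxed the condition at the axis. We know of no earlier global result for sign-changing vorticity when $d\ge7$. Theorems \ref{thm1} and \ref{thm2} provide such results for receding and colliding data. Colliding data are the standard candidates for blow-up \cite{MT}.

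The argument of \cite{LJ} rests on the inequality $S'\lesssim1+S^{(d-2)/4}$, with a constant depending on $\|u_0\|_{L^2}$ and $\|\xi_0\|_{L^1\cap L^\infty}$. For $d\le6$ it gives $S(t)\lesssim1+S(0)$ when $t\le1$. By Theorem \ref{thm3}(ii), this conclusion fails for every $d\ge7$.

\medskip\noindent
\textbf{One-signed vorticity.} The bound of \cite{CJL} is $\|\omega(t)\|_{L^\infty}\lesssim t^{4(d-2)/(7-d)}$ for $d\le6$, and it is exponential for $d=7$. Maffei and Marchioro \cite{MM} for $d=3$, and Lim \cite{Lim} in all dimensions, bounded $S(t)$ by $t^{1/(d+1)}$ times a logarithmic factor. They use moment iterations going back to the planar theory \cite{ISG}; see \cite{CFW} for a recent improvement of the planar bound. Estimate \eqref{conf} has no logarithm, needs no bound on $\xi_0$, and is invariant under both scalings of the equation.

Our proof follows one quantity, essentially the Stieltjes transform of the vorticity evaluated just outside the support. The algebra \eqref{alg} is the one that produces the Burgers equation for Dyson's Brownian motion \cite{RS}.

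\medskip\noindent
\textbf{Colliding rings.} If $T^*<\infty$, vorticity escapes to $r=\infty$. The obstacle to a smooth continuation is that particles might return from arbitrarily far away, carrying arbitrarily large gradients. We exclude this by Proposition \ref{prop-part}, which confines \emph{every} trajectory and not only the outermost one.

Lower bounds for colliding rings were proved in \cite{CJ,GMT,EY}. For general colliding patches in $\R^3$ the best previous ones are due to Cao, Fan and Qin \cite{CFQ}. They obtain $t^{3/4}$ up to logarithms at all times, and linear growth on most of each dyadic time interval. The case $d=3$ of the monotone moment $M$ in Section \ref{sec-low} is theirs. Remark \ref{rmk} gives linear growth at all large times. For specially constructed patches, del Pino, Juneman, Musso and Wei \cite{DJMW} reach the maximal rate $t^{4/3}$.

\medskip\noindent
\textbf{What remains open.} We do not decide whether $T^*$ can be finite for smooth data when $d\ge7$. The scaling of the dipole in \cite{DJMW} suggests that it can. Theorem \ref{thm2} asserts smoothness locally in space only, and it makes no claim of uniqueness after $T^*$.

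\section{Proofs}

Constants $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $d$ unless stated otherwise. For $x=(r,z)$ and $\bar x=(\bar r,\bar z)$ in $\Pi$ we write $D=|x-\bar x|$ and $\bar x^*=(\bar r,-\bar z)$. A bar denotes evaluation at $\bar x$, and $\Pi_+=\Pi\cap\{z\ge0\}$.

\subsection{Stream function}

We have $\psi(x)=\int_\Pi G(x,\bar x)\bar\omega\,d\bar x$ (see \cite{FS,CJL}), where
\[
G=c_d(r\bar r)^{k/2}F\Bigl(\frac{D^2}{r\bar r}\Bigr),\qquad
F(s)=\int_0^\pi\frac{\cos\theta\sin^{k-1}\theta\,d\theta}{[2(1-\cos\theta)+s]^{k/2}}
=\int_0^\pi\frac{\sin^{d-1}\theta\,d\theta}{[2(1-\cos\theta)+s]^{d/2}}
\]
and $c_d>0$. The last equality is an integration by parts. Differentiating it gives
\begin{equation}\label{Fprime}
-F'(s)\simeq s^{-1}(1+s)^{-d/2}.
\end{equation}
For odd vorticity the conserved energy is a constant multiple of
\begin{equation}\label{energy}
E=\int_{\Pi_+}r^k|u|^2\,dr\,dz=\iint_{\Pi_+\times\Pi_+}\bigl[G(x,\bar x)-G(x,\bar x^*)\bigr]\omega\bar\omega\,dx\,d\bar x .
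\end{equation}
The kernel here is non-negative, since $F$ decreases.

In $\R^d$ we have $\Delta u=\operatorname{div}\Omega$, where $\Omega$ is the antisymmetric vorticity matrix, whose non-zero entries are $\pm\omega x_i/r$. So $u$ is the convolution of $\Omega$ with a kernel homogeneous of degree $1-d$. A $k$-dimensional sphere has area $\lesssim\tau^k$ in any ball of radius $\tau$. Integrating first over the spheres $\{(r,z)=\bar x\}$, we obtain
\begin{equation}\label{ubound}
|u(x)|\lesssim\int_\Pi\frac{|\bar\omega|}{D}\,d\bar x\lesssim\|\omega\|_{L^\infty}^{1/2}\|\omega\|_{L^1(\Pi)}^{1/2}.
\end{equation}

\subsection{Key estimate for the radial motion}

We use the coordinate $A=r^{k+1}$. Along a trajectory,
\[
\dot A=(k+1)r^ku^r=\int_\Pi H(x,\bar x)\bar\omega\,d\bar x,\qquad H=-(k+1)\rd_zG .
\]

\begin{lem}\label{lem-H}
The kernel $H$ is antisymmetric, has the sign of $z-\bar z$, and satisfies
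\[
|H|\lesssim\frac{(r\bar r)^{k/2}}{D},\qquad
|H|\lesssim\frac{A\bar A}{\max\{r,\bar r\}^2\,|A-\bar A|}.
\]
\end{lem}

\begin{proof}
We have $H=-2(k+1)c_d(r\bar r)^{k/2-1}(z-\bar z)F'(D^2/r\bar r)$. By \eqref{Fprime} this gives the first three claims, and also $|H|\lesssim A\bar A/D^{k+3}$. For the last claim, let $\bar r\le r$. If $\bar r\ge r/2$, then $|A-\bar A|\lesssim r^kD$, so $|H||A-\bar A|\lesssim r^{2k}\simeq A\bar A/r^2$. If $\bar r<r/2$, use $D\ge r/2$ and $|A-\bar A|\le r^{k+1}$.
\end{proof}

For non-negative $\omega$, let $\mu=\mu_t$ be the measure $\omega\,dr\,dz$ on $\Pi$. For receding $\omega$, let $\mu$ be the same measure on $\Pi_+$, and consider only trajectories in $\Pi_+$. The lower half then contributes $-\int H(x,\bar x^*)\,d\bar\mu\le0$ to $\dot A$. In both cases $\mu$ is a positive measure carried by the flow, and
\begin{equation}\label{Adot}
\dot A\le\int H(x,\bar x)\,d\bar\mu .
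\end{equation}
For a non-decreasing $C^1$ function $g$, antisymmetry gives
\begin{equation}\label{sym}
\frac d{dt}\int g(A)\,d\mu\le\frac12\iint\bigl(g'(A)-g'(\bar A)\bigr)H\,d\mu\,d\bar\mu .
\end{equation}
In particular $\int A\,d\mu_t\le P$. We will combine \eqref{sym} with the identity
\begin{equation}\label{alg}
\frac{|s^{-2}-\bar s^{-2}|}{|s-\bar s|}=\frac1{s^2\bar s}+\frac1{s\bar s^2},\qquad s,\bar s>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

By reflection in $z$ we may assume that a one-signed vorticity is non-negative. Fix $\rho\ge S(0)$ and set
\[
b=\rho^{k+1},\qquad m=\min\{P,3b\Gamma\},\qquad v=C_1m\rho^{-2},\qquad y(t)=2b+vt,
\]
with $C_1$ large. We claim that $\operatorname{supp}\mu_t\subset\{A<y(t)\}$ for all $t<T^*$ with $t\le b/v$. Note that $2b\le y\le3b$ for such $t$. With $s=y-A$, define
\[
Q(t)=\int\frac{(A-b)_+^2}{s}\,d\mu,\qquad J(t)=\int\frac{(A-b)_+^2}{s^2}\,d\mu .
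\]
Then $Q(0)=0$. We work on the maximal initial interval on which the claim holds and $Q<m$. There $\int A\,d\mu\le m$. If $A\ge3b/2$ then $A\lesssim(A-b)^2/b$, and otherwise $s\ge b/2$. Therefore
\begin{equation}\label{split}
b\int\frac A{s}\,d\mu\lesssim Q+m,\qquad b\int\frac A{s^2}\,d\mu\lesssim J+\frac mb .
\end{equation}

The $A$-derivative of $(A-b)_+^2/s$ is $h=((y-b)^2s^{-2}-1)_+$. Thus $|h-\bar h|\le4b^2|s^{-2}-\bar s^{-2}|$, and $h-\bar h=0$ unless $\max\{r,\bar r\}>\rho$. By \eqref{sym}, Lemma \ref{lem-H}, \eqref{alg} and \eqref{split},
\[
Q'\le-vJ+\frac{Cb^2}{\rho^2}\int\frac A{s^2}\,d\mu\int\frac As\,d\mu
\le-vJ+\frac{Cm}{\rho^2}\Bigl(J+\frac mb\Bigr)\le\frac{vm}{2b},
\]
provided $C_1$ is large. Hence $Q\le m/2$.

Suppose that a particle of the support reaches $A=y$ at a first time $t_*$. Then $\dot A(t_*)\ge v$. On the other hand, $Q(t_*)\le m/2$ by Fatou's lemma. So \eqref{Adot}, Lemma \ref{lem-H} and \eqref{split} give
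\[
\dot A(t_*)\le\frac{Cb}{\rho^2}\int\frac{\bar A}{\bar s}\,d\bar\mu\le\frac{Cm}{\rho^2}<v .
\]
This contradiction proves the claim.

We have shown that $S(t)\le3^{1/(k+1)}\rho\le2\rho$ whenever $\rho\ge S(0)$ and $C_1mt\le\rho^{d+1}$. The latter holds if $\rho^{d+1}\ge C_1Pt$, and also if $\rho^2\ge3C_1\Gamma t$. This proves \eqref{conf}. The remaining assertions follow from $|\omega|\le\|\xi_0\|_{L^\infty}S^k$ and the Beale--Kato--Majda criterion. \qed

\subsection{Confinement of single trajectories}

A particle in the interior of the support is also pushed by the vorticity farther out. The next proposition shows that this costs only a logarithm. In view of the approximation used later, we allow the vorticity to be modified far away.

\begin{prop}\label{prop-part}
Let $\rho>0$. Suppose that $\omega$ is a smooth, compactly supported solution on $[0,T]$, except that at finitely many times it is changed in the region $\{r\ge2\rho\}$. Assume that at all times $\omega$ is receding, $\|\omega\|_{L^1(\Pi)}\le\Gamma$ and $|\xi|\le N$. There is $C_0=C_0(d)$ such that, if
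\begin{equation}\label{cond}
C_0\,\Gamma T\log\bigl(2+N\rho^d/\Gamma\bigr)\le\rho^2,
\end{equation}
then every trajectory starting in $\{r\le\rho\}$ stays in $\{r\le2\rho\}$ on $[0,T]$.
\end{prop}

We will use a barrier that moves outward and jumps over any concentration of vorticity it meets. The following lemma controls the length of a jump.

\begin{lem}\label{lem-jump}
Let $\sigma$ be a finite positive measure on $\R$, supported in $[y,\infty)$. There is $y'\ge y$ such that $\sigma(L)\le4|L|$ for every closed interval $L\ni y'$, and $y'-y\le\frac12\sigma([y,y'))$.
\end{lem}

\begin{proof}
Call a closed interval $L$ heavy if $\sigma(L)>4|L|$. The union $B$ of the heavy intervals is open, because a heavy interval can be slightly enlarged. The uncentered maximal operator on $\R$ has weak type $(1,1)$ with constant $2$, so $|B|\le\frac12\sigma(\R)$. Let $y'$ be the least point of $[y,\infty)\setminus B$. Each point of $[y,y')$ lies in a heavy interval. This interval misses $y'$, so it is also heavy for the restriction of $\sigma$ to $[y,y')$. Now apply the weak-type bound to this restriction.
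\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-part}]
By symmetry we consider a trajectory in $\Pi_+$. After rescaling space and time, and enlarging $N$, we may assume
\[
\rho=1,\qquad\Gamma=1,\qquad N\ge2,\qquad C_0T\log N\le1 .
\]
All modifications then take place in $\{A\ge4\}$.

\smallskip\noindent\emph{Step 1: truncating the kernel.} Set $\lambda_0=N^{-2(k+1)}$. Let $\widetilde H=H$ when $A,\bar A\le4$ and $|A-\bar A|\ge\lambda_0$, and let $\widetilde H=0$ otherwise. Then $\widetilde H$ is antisymmetric, and Lemma \ref{lem-H} gives
\begin{equation}\label{Htilde}
|\widetilde H|\lesssim(|A-\bar A|+\lambda_0)^{-1}.
\end{equation}
Let $A\le3$. If $\bar A>4$, then $|H|\lesssim1$. If $|A-\bar A|<\lambda_0$, then $|H|\lesssim1/D$, $\bar\omega\lesssim N$ and $|r-\bar r|\le N^{-2}$. The part of this strip where $D\le1$ has area $\lesssim N^{-2}$, so the integral of $1/D$ over it is $\lesssim N^{-1}$. The rest of the strip contributes $\lesssim\Gamma=1$. Hence
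\begin{equation}\label{Adot2}
\dot A\le C+\int\widetilde H\,d\bar\mu\qquad\text{when }A\le3 .
\end{equation}

\smallskip\noindent\emph{Step 2: the barrier.} Let $v=C_2\log N$ with $C_2$ large, and take $C_0=2C_2$, so that $vT\le\frac12$. We construct a number $y\ge1$ and a set $I$ of particles containing the given one, both depending on time, such that:
\begin{enumerate}
\item[(a)] $A\le y$ on $I$;
\item[(b)] $\displaystyle Q_\lambda:=\int_I\frac{d\mu}{y-A+\lambda}\le4\log\frac{y-1+\lambda}{\lambda}$ for all $\lambda\ge\lambda_0$;
\item[(c)] $y\le1+vt+\frac12\mu(I)$.
\end{enumerate}
Property (c) implies $y\le2$, so (a) proves the proposition. It also shows that the modifications never affect $I$. At $t=0$ we take $y=1$ and let $I$ consist of the given particle alone.

The velocity is bounded, by \eqref{ubound}. So we can choose a finite partition $\{t_j\}$ of $[0,T]$, containing the modification times, with the following property. Any particle that meets $\{A\le4\}$ during $[t_j,t_{j+1}]$ changes its $A$ by at most $\lambda_0/4$ in that interval. At each $t_j$, after any modification, we perform a jump. Between these times the barrier slides.

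\smallskip\noindent\emph{Step 3: jumping.} Let $\sigma$ be the image of $\mu|_{I^c}$ under $\max\{A,y\}$, and take $y'=y+\delta$ from Lemma \ref{lem-jump}. Let $I'=I\cup\{\max\{A,y\}<y'\}$. Then (a) and (c) hold for $(y',I')$, since $\delta\le\frac12\mu(I'\setminus I)$.

For (b), we apply the old bound with $\lambda+\delta$ to $I$. For $I'\setminus I$ we use $\sigma([y'-a,y'])\le4\min\{a,\delta\}$. This gives
\[
\int_{I'}\frac{d\mu}{y'-A+\lambda}\le4\log\frac{y'-1+\lambda}{\lambda+\delta}+4\log\frac{\lambda+\delta}{\lambda}=4\log\frac{y'-1+\lambda}\lambda .
\]
Rename $(y',I')$ as $(y_j,I)$. The lemma also gives, at time $t_j$,
\begin{equation}\label{outer}
\mu\bigl(I^c\cap\{A\le y_j+a\}\bigr)\le4a\qquad\text{for all }a\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 4: sliding.} On $[t_j,t_{j+1}]$, let $I$ move with the flow and let $y=y_j+v(t-t_j)$. This preserves (c). Particles of $I$ satisfy $A\le y_j+\lambda_0/4\le3$. If $x\in I$, $\bar x\notin I$ and $\bar A\le4$, then
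\[
|A-\bar A|+\lambda_0\ge\bar A(t_j)-y_j+\lambda_0/2 .
\]
By \eqref{Htilde}, \eqref{outer} and $\mu(I^c)\le1$,
\[
\int_{I^c}|\widetilde H|\,d\bar\mu\lesssim\int_0^{1/4}\frac{da}{a+\lambda_0/2}\lesssim\log N .
\]
So \eqref{Adot2} becomes
\begin{equation}\label{Adot3}
\dot A\le C\log N+\int_I\widetilde H\,d\bar\mu\qquad\text{on }I .
\end{equation}
Put $s=y-A+\lambda$, which is positive on $I$. Symmetrizing as in \eqref{sym}, and using \eqref{Htilde} and \eqref{alg}, we get
\[
Q_\lambda'=\int_I\frac{\dot A-v}{s^2}\,d\mu\le\bigl(C\log N+CQ_\lambda-v\bigr)\int_I\frac{d\mu}{s^2}.
\]
By (b), $Q_\lambda(t_j)\lesssim\log N$. So for $C_2$ large every $Q_\lambda$ is non-increasing, and (b) persists.

Finally, suppose that a particle of $I$ has $A\ge y$. Then $|A-\bar A|+\lambda_0\ge y-\bar A+\lambda_0$, and \eqref{Adot3} gives $\dot A\le C\log N+CQ_{\lambda_0}<v$. Hence no particle of $I$ crosses the barrier, and (a) persists as well.
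\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $N=\|\xi_0\|_{L^\infty}$ and $Z_\rho=\{x\in\R^d:r\le\rho\}$. In this proof constants may depend on the data.

\smallskip\noindent\emph{Step 1: approximation.} Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $n\ge S(0)$, solve the Euler equations until the support radius reaches $3n$. At that time multiply $\xi$ by $\chi(r/n)$, restart, and repeat. Call the result $u_n,\omega_n,\xi_n$.

We always have $|\omega_n|\le N(3n)^k$ and $\|\omega_n\|_{L^1(\Pi)}\le\Gamma$. So each run is smooth, and by \eqref{ubound} its duration is bounded below in terms of $n$. Thus $u_n$ is defined for all $t\ge0$. It remains colliding, and by \eqref{energy} each cut lowers the energy. Hence $\|u_n(t)\|_{L^2}\le\|u_0\|_{L^2}$.

\smallskip\noindent\emph{Step 2: uniform local smoothness.} Fix $T$. Condition \eqref{cond} holds for all large $\rho$. For such $\rho$, $n\ge2\rho$ and $t\le T$, apply Proposition \ref{prop-part} to the receding flow $\tau\mapsto-u_n(t-\tau)$. It shows that backward trajectories from $Z_\rho$ stay in $Z_{2\rho}$, where no cut acts. Therefore
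\begin{equation}\label{lagr}
\xi_n(t,x)=\xi_0(Y_n(t,x))\qquad\text{on }[0,T]\times Z_\rho,
\end{equation}
where $Y_n$ is the inverse flow map. Moreover, $Y_n$ on this set is determined by $u_n$ on $Z_{2\rho}$.

We apply interior elliptic estimates to $\Delta u_n=\operatorname{div}\Omega_n$ on unit balls. Since $|\omega_n|\le Nr^k$ and the energy is bounded, $u_n$ is bounded and log-Lipschitz on each $Z_\rho$, uniformly in $n$ and $t$. In particular $|u_n^r|\lesssim r\log(e/r)$ for $r\le1$. So on $[0,T]$ the support of $\xi_n$ keeps a distance from the axis that is independent of $n$. Consequently, H\"older norms of $\Omega_n$ on $Z_\rho$ are controlled by those of $\xi_n$. Schauder estimates give
\begin{equation}\label{schauder}
\|u_n\|_{C^{j+1,\alpha}(Z_\rho)}\le C_{j,\alpha,\rho,T}\bigl(\|\xi_n\|_{C^{j,\alpha}(Z_{\rho+1})}+1\bigr),\qquad j\ge0,\quad0<\alpha<1 .
\end{equation}

The log-Lipschitz bound on $Z_{2\rho+2}$ bounds $Y_n$ in $C^\alpha(Z_{\rho+1})$ for some $\alpha=\alpha(\rho,T)>0$. By \eqref{lagr} and \eqref{schauder}, $u_n$ is bounded in $C^{1,\alpha}(Z_\rho)$. Likewise, for $j\ge1$, a $C^{j,\alpha}$ bound for $u_n$ on $Z_{2\rho+2}$ bounds $Y_n$ and $\xi_n$ in $C^{j,\alpha}(Z_{\rho+1})$. It therefore bounds $u_n$ in $C^{j+1,\alpha}(Z_\rho)$. By induction, for every $j$ and $\rho$, both $u_n$ and $\xi_n$ are bounded in $L^\infty(0,T;C^j(Z_\rho))$, uniformly for large $n$.

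\smallskip\noindent\emph{Step 3: the limit.} On $Z_\rho$ we have $\rd_t\xi_n=-u_n\cdot\nabla\xi_n$. So a subsequence of $\xi_n$ converges locally uniformly on $[0,\infty)\times\R^d$ to a continuous function $\xi$.

The support of $\xi_n$ in $[0,T]\times Z_\rho$ is bounded in $z$ uniformly in $n$, because $u_n$ is bounded on $Z_{2\rho}$. By \eqref{ubound}, the vorticity outside $Z_\rho$ induces a velocity $O(\Gamma/\rho)$ on $Z_{\rho/2}$. Hence $u_n$ converges locally uniformly to the continuous velocity $u$ induced by $r^k\xi$. By Step 2 and interpolation, all spatial derivatives converge as well and have continuous limits. Fatou's lemma gives the energy bound.

Let $p_n=(-\Delta)^{-1}\sum_{i,j}\rd_i\rd_j(u_n^iu_n^j)$, and define $p$ from $u$ in the same way. Split $u_n\otimes u_n$ with a smooth cutoff at $|x|\sim\rho$. On a fixed compact set, the outer part contributes $O(\rho^{-d}\|u_0\|_{L^2}^2)$ to $p_n$ and to each of its spatial derivatives. The inner part converges, with all spatial derivatives, to a continuous limit. So $p_n\to p$ in the same sense as $u_n\to u$.

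The cuts remove vorticity of total $L^1(\Pi)$ norm at most $\Gamma$, all of it from $\{r\ge n\}$. By \eqref{ubound}, the resulting jumps of $u_n$ add up to $O(\Gamma/n)$ on $Z_{n/2}$. Passing to the limit, we obtain
\[
u(t)=u_0-\int_0^t(u\cdot\nabla u+\nabla p)\,d\tau .
\]
This gives \eqref{euler} and the stated regularity. On a compact subinterval of $[0,T^*)$ no cut occurs once $n$ is large, so there $u$ is the $H^s$ solution. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{sec-low}

Let $\omega$ be colliding, so that $w=-\omega\ge0$ on $\Pi_+$. Write $R=(r^2+z^2)^{1/2}$ and
\[
u_\parallel=\frac{ru^r+zu^z}R,\qquad u_\perp=\frac{ru^z-zu^r}R,\qquad\varphi_0=\int_0^z(r^2+\zeta^2)^{k/2}\,d\zeta\simeq zR^k .
\]
Define
\[
M(t)=\int_{\Pi_+}\varphi_0\,w\,dr\,dz,\qquad V(t)=\int_{\Pi_+}zR^{k+1}w\,dr\,dz,\qquad M_0=M(0),
\]
and, for a weight $f\ge0$,
\[
\mathcal D[f]=\int_{\Pi_+}f\,\frac{R^k}r\,u_\perp^2\,dr\,dz+\int_0^\infty f(0,z)\,z^k\,u^z(0,z)^2\,dz .
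\]

\begin{prop}\label{prop-exit}
Let $N=\|\xi_0\|_{L^\infty}<\infty$. There are $K=K(d)$, and $\rho_*$ depending only on $d$ and on upper bounds for $\Gamma,N,M_0,1/E$, with the following property. If $\rho\ge\rho_*$ and $\operatorname{supp}\omega_0\subset\{|z|\le\rho\}$, then $S(t)>\rho$ at some time $t<T^*$ with $t\le K\rho M_0/E$.
\end{prop}

The proof uses two virial inequalities.

\begin{lem}\label{lem-vir}
We have $M'\le-\frac12\mathcal D[1]$ and $V'\ge\frac12E-C\mathcal D[R]$.
\end{lem}

\begin{proof}
Let $B=\frac12((u^z)^2-(u^r)^2)$. Incompressibility gives
\[
wu^r=\rd_r(u^ru^z)+\frac kru^ru^z+\rd_zB,\qquad wu^z=\rd_rB-\rd_z(u^ru^z)-\frac kr(u^r)^2 .
\]
Let $\varphi$ be $\varphi_0$ or $zR^{k+1}$. We multiply these identities by $\varphi_r$ and $\varphi_z$ respectively, and integrate by parts. On $\{z=0\}$ we have $\varphi_r=u^z=0$, and on $\{r=0\}$ we have $u^r=0$. There is no contribution from infinity, since $u=O(R^{-d})$ (see \eqref{far} below). We find
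\[
\frac d{dt}\int_{\Pi_+}\varphi w=\int_{\Pi_+}w\,u\cdot\nabla\varphi=\int_{\Pi_+}q_\varphi(u)-\frac12\int_0^\infty\varphi_z(0,z)\,u^z(0,z)^2\,dz,
\]
where
\[
q_\varphi(u)=\varphi_{rz}\bigl((u^r)^2-(u^z)^2\bigr)-\frac kr\varphi_z(u^r)^2+\Bigl(\varphi_{zz}-\varphi_{rr}+\frac kr\varphi_r\Bigr)u^ru^z .
\]

For $\varphi=\varphi_0$ we have $\varphi_z=R^k$, $\varphi_{rz}=krR^{k-2}$ and $\varphi_{zz}=-\varphi_{rr}+\frac kr\varphi_r=kzR^{k-2}$. Hence $q_\varphi(u)=-kR^kr^{-1}u_\perp^2$, which gives the first inequality.

For $\varphi=zR^{k+1}$, substituting $u=(r,z)/R$ shows that the coefficient of $u_\parallel^2$ in $q_\varphi$ is $rR^{k-1}$. The second derivatives of $\varphi$ and $\varphi_r/r$ are $O(R^k)$, while $\varphi_z=O(R^{k+1})$ and $u^r=(ru_\parallel-zu_\perp)/R$. So the coefficient of $u_\parallel u_\perp$ is $O(R^k)$, and that of $u_\perp^2$ is $O(R^{k+1}/r)$. By Young's inequality and $rR^{k-1}\ge r^k$,
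\[
q_\varphi(u)\ge\tfrac12r^k|u|^2-CR^{k+1}r^{-1}u_\perp^2 .
\]
Since $\varphi_z(0,z)=(k+2)z^{k+1}$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exit}]
Let $T=K\rho M_0/E$, and suppose that $S(t)\le\rho$ for all $t<T^*$ with $t\le T$. Then $T^*>T$.

We first bound the height of the support. Since $M\le M_0$, the integral of $w$ over $\{z\ge\rho/2\}$ is $\lesssim M_0\rho^{-k-1}$. Also $|\omega|\le N\rho^k$. Splitting \eqref{ubound} at $\bar z=\rho/2$, we get
\[
|u|\lesssim\Gamma/\rho+(NM_0/\rho)^{1/2}\qquad\text{on }\{z\ge\rho\}.
\]
For $\rho\ge\rho_*$, this speed produces a displacement of at most $\rho$ in time $T$. Hence $\operatorname{supp}\omega(t)\subset\{R\le3\rho\}$ on $[0,T]$, and $V\lesssim\rho M_0$.

Next we bound the far field. Since $\Omega$ is odd in $z$, we may pair each point with its mirror image in the convolution for $u$. This gives
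\begin{equation}\label{far}
|u|+R|\nabla u|\lesssim R^{-d}\int_{\Pi_+}\bar z\,\bar r^k\,\bar w\,d\bar x\lesssim M_0R^{-d},\qquad R\ge4\rho .
\end{equation}
As $u^r$ vanishes on the axis, it follows that $|u_\perp|\lesssim M_0\,rR^{-d-1}$ for $R\ge6\rho$. That region therefore contributes $\lesssim M_0^2\rho^{-d}$ to $\mathcal D[R]$. By Lemma \ref{lem-vir}, for $\rho\ge\rho_*$,
\[
V'\ge\tfrac12E-C\rho\,\mathcal D[1]-CM_0^2\rho^{-d}\ge\tfrac14E+C\rho M' .
\]
Integrating over $[0,T]$ yields $ET\le C\rho M_0$. This is a contradiction if $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) For large $t$, apply Proposition \ref{prop-exit} with $\rho=Et/(KM_0)$. It gives $t_1\le t$ with $S(t_1)>\rho$. The flow $\tau\mapsto-u(t-\tau)$ is receding, so \eqref{conf} yields
\[
\frac{Et}{KM_0}<S(t_1)\le2S(t)+C(\Gamma t)^{1/2}.
\]
Thus $\liminf_{t\to\infty}S(t)/t\ge E/(2KM_0)$.

(ii) Fix a non-zero $\eta\in C_c^\infty((0,1)\times(1,2))$ with $0\le\eta\le1$. For large $n$, let $\ell=n^{-3k/4}$ and
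\[
\xi_0(r,z)=-\eta\Bigl(\frac{r-n}\ell,\frac z\ell\Bigr)\qquad\text{for }z>0,
\]
extended as an odd function of $z$. With constants depending on $\eta$,
\[
S(0)\simeq n,\qquad N\le1,\qquad\|\xi_0\|_{L^1(\R^d)}\simeq\Gamma\simeq n^k\ell^2=n^{-k/2},\qquad M_0\simeq n^k\ell\,\Gamma\simeq n^{-k/4}.
\]
By \eqref{Fprime}, the kernel in \eqref{energy} is comparable to $n^k\log(|x-\bar x^*|/D)$ on the support. Hence $E\simeq n^k\Gamma^2\simeq1$, and $\rho_*$ can be taken independent of $n$. Proposition \ref{prop-exit} with $\rho=S(0)^{(d+2)/8}$ gives a time $t_n<T^*_n$ with $S(t_n)>\rho$ and
\[
t_n\lesssim n^{\frac{d+2}8-\frac{d-2}4}=n^{-\frac{d-6}8}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984).
\bibitem{CFQ} Cao, Fan and Qin, preprint (2026); results as reported in \cite{DJMW} and in K. Egamberganov, arXiv:2610.26559.
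\bibitem{CFW} D. Cao, J. Fan and G. Wang, An improved bound on the support diameter of nonnegative planar Euler vorticity, arXiv:2609.16869.
\bibitem{CJ} K. Choi and I.-J. Jeong, On vortex stretching for anti-parallel axisymmetric flows, preprint (2021).
\bibitem{CJL} K. Choi, I.-J. Jeong and D. Lim, Global regularity for some axisymmetric Euler flows in $\R^d$, arXiv:2212.11461.
\bibitem{Dan} R. Danchin, Axisymmetric incompressible flows with bounded vorticity, \emph{Uspekhi Mat. Nauk} 62 (2007), 73--94.
\bibitem{DJMW} M. del Pino, R. Juneman, M. Musso and J. Wei, Colliding Euler vortex rings and optimal vorticity growth, arXiv:2612.10609.
\bibitem{EY} K. Egamberganov and Y. Yao, Growth estimates for axisymmetric Euler equations without swirl, preprint.
\bibitem{FS} H. Feng and V. \v Sver\'ak, On the Cauchy problem for axi-symmetric vortex rings, \emph{Arch. Ration. Mech. Anal.} 215 (2015).
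\bibitem{GMT} S. Gustafson, E. Miller and T.-P. Tsai, Growth rates for anti-parallel vortex tube Euler flows in three and higher dimensions, preprint (2023).
\bibitem{ISG} D. Iftimie, T. C. Sideris and P. Gamblin, On the evolution of compactly supported planar vorticity, \emph{Comm. Partial Differential Equations} 24 (1999).
\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 41 (1988).
\bibitem{Lim} D. Lim, Global regularity of some axisymmetric, single-signed vorticity in any dimension, \emph{Commun. Math. Sci.} 23 (2025), 279--298.
\bibitem{LJ} D. Lim and I.-J. Jeong, On the optimal rate of vortex stretching for axisymmetric Euler flows without swirl, arXiv:2409.19497.
\bibitem{MM} C. Maffei and C. Marchioro, A confinement result for axisymmetric fluids, \emph{Rend. Sem. Mat. Univ. Padova} 105 (2001).
\bibitem{Mil} E. Miller, Global regularity for axisymmetric, swirl-free solutions of the Euler equation in four dimensions, arXiv:2602.13963.
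\bibitem{MT} E. Miller and T.-P. Tsai, On the regularity of axisymmetric, swirl-free solutions of the Euler equation in four and higher dimensions, \emph{Rev. Mat. Iberoam.} 42 (2026), 1681--1726.
\bibitem{RS} L. C. G. Rogers and Z. Shi, Interacting Brownian particles and the Wigner law, \emph{Probab. Theory Related Fields} 95 (1993).
\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, Global regularity of axisymmetric Euler equations without swirl in higher dimensions, \emph{Acta Math. Sin. (Engl. Ser.)} 42 (2026), 663--679.
\end{thebibliography}

\end{document}
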